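\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ff}{\mathbf{f}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Essential self-adjointness of weighted Hankel moment matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Szwarc proved that the Hankel moment matrix of a measure on $(-1,1)$ is essentially self-adjoint on a space of finitely supported sequences, and they found the domain of its closure. We extend their theorem to the weighted matrices $\{w_jm_{j+k}w_k\}$.

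If the quotients $w_{n+1}/w_n$ are eventually monotone with finite limit $\rho$, then essential self-adjointness holds for all measures if and only if $\rho>0$. This covers all power weights and the weights of all radial Bergman spaces of the disc. For weights which are only assumed to be nondecreasing, the critical exponent is $1/2$: the theorem holds if $\log w_n=o(n^{1/2})$, and for each $\alpha>1/2$ it fails for some weight with $\log w_n=O(n^\alpha)$.
\end{abstract}

\section{Introduction}

Let $\mathcal M^*$ be the class of positive measures $\mu$ on $\R$ which have infinite support and finite moments $m_n=m_n(\mu)=\int x^n\,d\mu(x)$, $n\ge0$. A \emph{weight} is a sequence $w=(w_n)_{n\ge0}$ of positive numbers. We ask when the weighted Hankel matrix
\[
\Hm_\mu=\{w_jm_{j+k}w_k\}_{j,k=0}^\infty
\]
determines a unique self-adjoint operator in $\ell^2$. Let $\F$ be the span of the standard basis vectors $e_k$. The matrix acts as a positive operator on
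\[
\F_\mu=\{g\in\F:\Hm_\mu g\in\ell^2\}.
\]

To the weight we attach
\[
Ag(z)=\sum_{k=0}^\infty w_kg_kz^k,\quad
\kappa(x)=\Big(\sum_{k=0}^\infty w_k^2x^{2k}\Big)^{1/2},\quad
I=\{x\in\R:\kappa(x)<\infty\},
\]
so that $|Ag(x)|\le\kappa(x)\|g\|$ for $g\in\ell^2$ and $x\in I$. If $\mu$ is concentrated on $I$, this inequality shows that the form
\[
Q_\mu(g,h)=\int_I Ag\,\overline{Ah}\,d\mu,\qquad
g,h\in V_\mu=\{g\in\ell^2:Ag\in L^2(\mu)\},
\]
is closed. We denote the corresponding positive self-adjoint operator by $H_\mu$.

For $w_n=1$ we have $I=(-1,1)$, and Yafaev \cite[Theorem 3.4]{Y} proved that $\F$ is dense in $V_\mu$ in the form norm. The operator is then described by the following theorem, in which $S$ is the backward shift.

\begin{thm}\label{thm:BS}{\rm Berg and Szwarc \cite[Theorem 3.2]{BS}}.
Let $w_n=1$, let $\mu\in\mathcal M^*$ be concentrated on $(-1,1)$, and put $\nu=(1-x^2)\mu$. The vectors $e_k-e_{k+2}$ span a core for $H_\mu$. Moreover, $g\in D(H_\mu)$ if and only if $H_\nu g\in(1-S^2)(\ell^2)$, and then $H_\mu g=(1-S^2)^{-1}H_\nu g$.
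\end{thm}

G\'erard and Pushnitski \cite{GP} treated unweighted Hankel matrices with square summable columns, without assuming positivity. Analogues of Theorem~\ref{thm:BS} are due to Pushnitski and Treil \cite{PT} for integral Hankel operators, and to Ma, Lu and Zu \cite{MLZ} for Helson matrices. Weights were used in \cite{JKS} to make moment forms closable. \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} gave a criterion for essential self-adjointness of those weighted Hankel matrices which commute with a Jacobi matrix.

We consider two properties of a weight $w$, which correspond to the theorems of Berg--Szwarc and of Yafaev.
\begin{itemize}
\item[(S)] For every $\mu\in\mathcal M^*$ with $\F_\mu\ne\{0\}$, the space $\F_\mu$ is dense in $\ell^2$ and $(\Hm_\mu,\F_\mu)$ is essentially self-adjoint.
\item[(C)] For every $\mu\in\mathcal M^*$ concentrated on $I$, the form $(Q_\mu,V_\mu)$ is the closure of its restriction to $\F$.
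\end{itemize}
Note that (S) makes no assumption about the support of $\mu$.

\begin{thm}\label{thm:main}
Assume that $w_{n+1}/w_n$ is eventually monotone, with limit $\rho\in[0,\infty)$. Then each of {\rm (S)} and {\rm (C)} is equivalent to $\rho>0$.
\end{thm}

The monotonicity of the quotients cannot be omitted, even for nondecreasing weights, but it is not needed if the weight grows slowly enough.

\begin{thm}\label{thm:mono}
{\rm (i)} Every nondecreasing weight with $\log w_n=o(\sqrt n)$ has the properties {\rm (S)} and {\rm (C)}.

{\rm (ii)} For every $\alpha>1/2$ there is a nondecreasing weight with $\log w_n=O(n^\alpha)$ and $w_{n+1}/w_n\to1$ for which both {\rm (S)} and {\rm (C)} fail.
\end{thm}

Growth between these two ranges, for instance $\log w_n=O(\sqrt n)$, is not decided here.

In the affirmative cases we also determine the domain and the action of $H_\mu$. This is Theorem~\ref{thm:op}, which reduces to Theorem~\ref{thm:BS} for $w_n=1$ and $p(x)=1-x^2$.

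The proof in \cite{BS} multiplies by $1-x^2$ to compensate for the growth of $\kappa$, and related cut-offs are used in \cite{PT,MLZ}. We follow this idea for weights of slow growth. It is not available for $w_n=\exp(n^\beta)$, $1/2<\beta<1$, because no nonzero bounded holomorphic function in the unit disc $\D$ decays along a radius as fast as $1/\kappa$. Most of our work concerns weights of this kind, for which we use a Phragm\'en--Lindel\"of argument in a domain constructed from the weight.

Section 2 collects facts about multipliers and states the positivity principle behind our results. The remaining sections treat the following cases:
\begin{itemize}
\item Section 3: the operator $H_\mu$ when the positivity principle holds.
\item Section 4: proof of the principle for log-concave weights.
\item Section 5: weights for which (S) and (C) fail.
\end{itemize}

\section{Preliminaries}

For $\rho>0$ the matrix and the form are unchanged if we replace $w_n$ by $\rho^{-n}w_n$ and $\mu$ by its image under $x\mapsto\rho x$. We may therefore normalize a positive limit $\rho$ to be $1$. Call $w$ \emph{admissible} if one of the following holds:
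\begin{itemize}
\item[(a)] $w_{n+1}/w_n$ is eventually monotone and tends to $1$;
\item[(b)] $w$ is nondecreasing and $\log w_n=o(\sqrt n)$.
\end{itemize}
In both cases $w_n^{1/n}\to1$, the sequence $w_n/w_{n+1}$ is bounded, and $I$ is $(-1,1)$ or $[-1,1]$.

Let $\X=A(\ell^2)$, with the inner product $\langle Ag,Ah\rangle=(g,h)$. An element of $\X$ is called real if its Taylor coefficients are real. A change of finitely many $w_n$ only replaces the norm of $\X$ by an equivalent one. Multiplication by $z^n$ has norm $\sup_kw_k/w_{k+n}$. If $w$ is nondecreasing, von Neumann's inequality therefore shows that each $\phi\in H^\infty(\D)$ is a multiplier of $\X$ of norm at most $\|\phi\|_\infty$.

For admissible $w$, an \emph{approximate unit} is a bounded sequence $(\phi_j)$ of multipliers which are nonnegative on $I$ and tend to $1$ pointwise in $\D$. Then $\phi_jf\to f$ weakly for all $f\in\X$. The termwise product of two approximate units is an approximate unit.

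Let $\mathcal P$ be the set of nonzero real polynomials all of whose zeros lie in $\R\setminus I$. It contains the constant $1$.

\begin{lem}\label{thm:unit}
If $w$ is admissible and $p\in\mathcal P$, then there is an approximate unit contained in $p\,\C[x]$. In particular $p\,\C[x]$ is dense in $\X$.
\end{lem}

\begin{proof}
Taking products, we may assume that $p(x)=x-a$. After changing finitely many terms and multiplying by a constant, $w$ is either nondecreasing, or log-convex and nonincreasing with $w_0=1$. The multiplier norm of $z^n$ is at most $1$ in the first case and equals $1/w_n$ in the second. Hence $1-(z/a)^{2j}$ is an approximate unit, except possibly in the second case with $|a|=1$.

In this remaining case we may take $a=1$, and we use a standard computation for complete Pick kernels. Put $k(z)=\sum w_n^2z^n$. Since $1\notin I$, we have $k(r)\to\infty$ as $r\to1$. By Kaluza's theorem \cite{K}, log-convexity implies that $c(z)=1-1/k(z)=\sum_{j\ge1}c_jz^j$ has nonnegative coefficients. For $n\ge1$ we have $\sum_{j=1}^nc_jw_{n-j}^2=w_n^2$, so for any sequence $(h_n)$
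\[
\Big|\sum_{j=1}^nc_jr^jh_{n-j}\Big|^2\le w_n^2\sum_{j=1}^nc_jr^{2j}\frac{|h_{n-j}|^2}{w_{n-j}^2}.
\]
Thus $c(rz)$ has multiplier norm at most $c(r^2)^{1/2}<1$, and $k(rz)$ has multiplier norm at most $(1-c(r^2)^{1/2})^{-1}\le2k(r)$. The Taylor series of $k(rz)$ converges in multiplier norm. Choose a partial sum $k_r$ with multiplier norm at most $3k(r)$ and with $k_r(1)\ge k(r)/2$. The polynomials $1-k_r(z)/k_r(1)$ form an approximate unit as $r\to1$.
\end{proof}

The next result is the positivity principle. Both its statement and its use for self-adjointness are modelled on a theorem of Brezis and Browder \cite{BB} about Sobolev spaces. The function $f$ is not assumed to be $\nu$-integrable.

\begin{prop}\label{thm:pos}
Let $w$ be admissible. Let $\Lambda$ be a continuous linear functional on $\X$, and let $\nu$ be a finite real measure on $I$ such that $\Lambda(q)=\int q\,d\nu$ for all $q\in\C[x]$. If $f\in\X$ is real and $f\nu$ is a positive measure, then $\Lambda(f)\ge0$.
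\end{prop}

\begin{proof}
If $I=[-1,1]$, the Taylor series of $f$ converges uniformly on $I$ and the assertion is clear. So let $I=(-1,1)$.

Suppose that $(\phi_j)$ is an approximate unit such that each $\phi_j\kappa$ is bounded on $I$ and $\Lambda(\phi_jq)=\int\phi_jq\,d\nu$ for $q\in\C[x]$. Approximating $f$ by polynomials gives $\Lambda(\phi_jf)=\int\phi_jf\,d\nu\ge0$, and hence $\Lambda(f)\ge0$.

If $w$ is bounded, such an approximate unit is provided by Lemma~\ref{thm:unit} with $p=1-x^2$. In case (b), the inequality $\varepsilon\sqrt n\le nt/2+\varepsilon^2/(2t)$ with $t=1-|x|$ gives $\log\kappa(x)=o(1/(1-|x|))$ as $|x|\to1$. We can then take
\[
\phi_j(z)=\exp\Big(-\frac1j\,\frac{1+z^2}{1-z^2}\Big).
\]
The identity for $\phi_jq$ follows by dilation, since $H^2(\D)$ embeds continuously in $\X$.

There remains the case where $w$ is unbounded and $w_{n+1}/w_n$ eventually decreases to $1$. It is settled in Section 4.
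\end{proof}

\section{Hankel operators for admissible weights}

Let $T$ be the bounded weighted shift $(Ty)_n=(w_n/w_{n+1})y_{n+1}$. Under $A$ it corresponds to the adjoint of multiplication by $z$. By Lemma~\ref{thm:unit}, $p(T)$ is therefore injective for $p\in\mathcal P$.

We record two consequences of the boundedness of $T$. First,
\[
\mathcal J:=A(\F_\mu)=\{q\in\C[x]:(w_nm_n(q\mu))\in\ell^2\}
\]
is an ideal of $\C[x]$. Secondly, for a finite positive measure $\sigma$ on $I$,
\begin{equation}\label{eq:abs}
(w_nm_n(\sigma))\in\ell^2\quad\Longrightarrow\quad\Big(w_n\int|x|^n\,d\sigma\Big)\in\ell^2,
\end{equation}
because $|x|^n\le2^{-n}+2x^{n+1}$ for odd $n$.

\begin{thm}\label{thm:op}
Let $w$ be admissible, let $\mu\in\mathcal M^*$ be concentrated on $I$, and let $p\in\mathcal P$.

{\rm (i)} For $g,y\in\ell^2$, we have $g\in D(H_\mu)$ and $H_\mu g=y$ if and only if $pAg\in L^1(\mu)$ and
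\begin{equation}\label{eq:weak}
(p(T)y)_n=w_n\int_Ix^np(x)Ag(x)\,d\mu(x),\quad n\ge0.
\end{equation}

{\rm (ii)} $\F$ is dense in $V_\mu$ in the form norm.

{\rm (iii)} If $(w_nm_n(p\mu))\in\ell^2$, then $\F^p=A^{-1}(p\,\C[x])$ is a core for $H_\mu$, on which $H_\mu$ acts by the matrix $\Hm_\mu$. Furthermore,
\[
D(H_\mu)=\{g\in\ell^2:\Hm_{p\mu}g\in p(T)(\ell^2)\},\qquad H_\mu g=p(T)^{-1}\Hm_{p\mu}g,
\]
where the series defining the entries of $\Hm_{p\mu}g$ converge absolutely.
\end{thm}

\begin{proof}
(i) If $H_\mu g=y$, then $y_n=Q_\mu(g,e_n)=w_n\int x^nAg\,d\mu$, and \eqref{eq:weak} follows.

Conversely, let $(g,y)$ satisfy the condition, and put $g'=(H_\mu+1)^{-1}(g+y)$. The pair $(g-g',y-H_\mu g')$ also satisfies the condition, and its second entry is the negative of the first. It is thus enough to prove that $y=-g$ implies $g=0$. Taking real and imaginary parts, we may assume that $f=Ag$ is real. Then \eqref{eq:weak} says that
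\[
\int_Iqf\,d\mu=-\langle q,f\rangle,\quad q\in p\,\C[x].
\]
Let $(\phi_j)$ be the approximate unit of Lemma~\ref{thm:unit}. On polynomials, the functional $\Lambda(h)=-\langle\phi_jh,f\rangle$ is given by the finite measure $\nu=\phi_jf\mu$, and $f\nu=\phi_jf^2\mu$ is positive. Proposition~\ref{thm:pos} yields $\langle\phi_jf,f\rangle\le0$. Letting $j\to\infty$ we get $f=0$.

(ii) If $g\in V_\mu$ is orthogonal to $\F$ in the form inner product, then \eqref{eq:weak} holds with $p=1$ and $y=-g$. Hence $g=0$.

(iii) By (i) with $p=1$, the operator $H_\mu$ extends $(\Hm_\mu,\F_\mu)$. Since $\mathcal J$ is an ideal, $\F^p\subseteq\F_\mu$, and $H_0=H_\mu|\F^p$ is densely defined by Lemma~\ref{thm:unit}.

The polynomial $p$ has constant sign on $I$, so \eqref{eq:abs} applies to $|p|\mu$. For every $g\in\ell^2$ it follows that $pAg\in L^1(\mu)$, and that the right-hand side of \eqref{eq:weak} equals the absolutely convergent series $(\Hm_{p\mu}g)_n$. The vectors $v_n=A^{-1}(w_nx^np)$ span $\F^p$, and
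\[
(g,H_0v_n)=(\Hm_{p\mu}g)_n,\qquad(y,v_n)=(p(T)y)_n.
\]
Thus $H_0^*g=y$ is equivalent to $\Hm_{p\mu}g=p(T)y$, which is \eqref{eq:weak}. By (i) we have $H_0^*=H_\mu$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\rho>0$ and of Theorem~\ref{thm:mono}(i)]
We may assume that $w$ is admissible. Property (C) is Theorem~\ref{thm:op}(ii).

To prove (S), let $\mu\in\mathcal M^*$ and $0\ne q\in\mathcal J$. Then $P(z)=q(z)\overline{q(\bar z)}$ belongs to $\mathcal J$. If $a>0$ and the positive measure $P\mu$ charges $\{|x|\ge a\}$, then $\sum w_{2n}^2a^{4n}<\infty$. As $w_{2n-1}/w_{2n}$ is bounded, this gives $a\in I$. Hence $P\mu$ is concentrated on $I$. It follows that $\mu$ differs from $\mu_0=\mu|I$ by finitely many atoms, at which every member of $\mathcal J$ vanishes. In particular $\mu_0\in\mathcal M^*$, and $H_{\mu_0}$ extends $(\Hm_\mu,\F_\mu)$.

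Let $p\in\mathcal P$ be the monic polynomial formed from the zeros of $P$ in $\R\setminus I$, with their multiplicities. Then $p\ge0$ on $\R$ and $p\mu=p\mu_0$. We claim that $p\in\mathcal J$. If $I=[-1,1]$, this holds because $w\in\ell^2$. If $I=(-1,1)$, there are $r<1$ and $C$ such that $p(x)\le CP(x)$ for $r\le|x|\le1$. Then
\[
\int|x|^np\,d\mu\le r^n\int p\,d\mu+C\int|x|^nP\,d\mu,
\]
and the claim follows from \eqref{eq:abs}. So $\F_\mu$ contains $\F^p$, which is a core for $H_{\mu_0}$.
\end{proof}

\begin{ex}{\rm
All the weights $w_n=(n+1)^\alpha$, $\alpha\in\R$, are admissible. For $\alpha>-1/2$ and $k=\lceil\alpha+1/2\rceil$, the function $(1-x^2)^k\kappa(x)$ is bounded on $(-1,1)$. Theorem~\ref{thm:op}(iii) with $p=(1-x^2)^k$ shows that the vectors
\[
\sum_{i=0}^k(-1)^i\binom ki\frac{e_{n+2i}}{(n+2i+1)^\alpha},\quad n\ge0,
\]
span a core for $H_\mu$ for every $\mu\in\mathcal M^*$ concentrated on $(-1,1)$.
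}\end{ex}

\begin{ex}{\rm
For $0<\beta<1$ and $c>0$, the sequence $\exp(-cn^\beta)$ is the moment sequence of the image of a one-sided stable law under $t\mapsto e^{-t}$. The matrix
\[
\{\exp(j^\beta+k^\beta-c(j+k)^\beta)\}
\]
has square summable columns for $c>1$, and it is then essentially self-adjoint on $\F$. Its diagonal is unbounded for $c<2^{1-\beta}$.
}\end{ex}

\begin{rem}{\rm
Let $\omega$ be a finite rotation invariant positive measure on $\D$ whose support is not compact in $\D$. The weight given by $w_n^{-2}=\int|z|^{2n}\,d\omega$ is log-concave and admissible, and $\X$ is the Bergman space $A^2_\omega$. By (C), the polynomials are dense in $A^2_\omega\cap L^2(\mu)$ for every finite positive measure $\mu$ on $(-1,1)$. No regularity of $\omega$ is required.
}\end{rem}

\section{The log-concave case}

We finish the proof of Proposition~\ref{thm:pos}. Thus $w$ is unbounded, its quotients eventually decrease to $1$, and $I=(-1,1)$. Constants $C$ may depend on $w$, $f$ and $\nu$.

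We first pass to $[0,1)$. Write $f(z)=f_0(z^2)+zf_1(z^2)$ and $\ff=(f_0,f_1)=\sum a_nz^n$, with $a_n\in\R^2$. Let $\sigma$ be the $\R^2$-valued measure on $[0,1)$ whose components are the images of $\nu$ and $x\nu$ under $x\mapsto x^2$, and let $\sigma_n$ be its moments. A product of two vectors will mean their bilinear scalar product. The measure $\lambda=\ff\sigma$ is the image of $f\nu$. It is therefore positive, and it is finite on compact subsets of $[0,1)$. We have to show that
\[
\Lambda(f)=\sum_{n=0}^\infty a_n\sigma_n\ge0.
\]

Fix $\delta=10^{-2}$ and $\varepsilon=10^{-6}$. Interpolate $\log w_{2n}$ linearly, make the result affine on a long initial interval, and add a constant. This gives a concave function $B$ on $[0,\infty)$, affine between consecutive integers, with $B(0)=0$, $0<B'\le\varepsilon$, $B(\infty)=\infty$, $B'(\infty)=0$ and
\begin{equation}\label{eq:l2}
\sum|a_n|^2e^{-2B(n)}<\infty,\qquad\sum|\sigma_n|^2e^{2B(n)}<\infty.
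\end{equation}

We shall construct a function $\Psi$ whose jump across $[0,1)$ is $\lambda$, estimate it on suitable circles, and integrate over these circles. The first step is to remove the corners of $B$.

\begin{lem}\label{thm:smooth}
There is a concave nondecreasing $C^1$ function $b$ with $0\le b\le B$ such that $b'$ is Lipschitz, $|b''(x)|\le\delta/x$ almost everywhere, and $b=B$ near $0$. The set $E=\{b<B\}$ satisfies
\begin{equation}\label{eq:E}
\int_E\frac{dx}x\le10^{-4}.
\end{equation}
For $x\notin E$, $x>0$, the tangent of $b$ at $x$ is a supporting line of $B$. Finally, $B(t)\le2b(t/2)$ for $t\ge0$.
\end{lem}

\begin{proof}
Put $\psi(x)=\delta x\log x$, and let $b+\psi$ be the greatest convex minorant of $B+\psi$. Then $0\le b\le B$, and $b''\ge-\delta/x$ in the sense of distributions, with equality on $E$. At each point the graph of $b$ lies locally below a line through that point. On $E$ this is clear, and off $E$ we can use a supporting line of $B$. Hence $b$ is concave, so $-\delta/x\le b''\le0$, and the statement about tangents follows.

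Since $0\le b\le B$, we have $0\le b'\le\varepsilon$ and $b'(\infty)=0$. Thus $\delta\int_Edx/x\le\int|b''|\le\varepsilon$, which is \eqref{eq:E}. So every interval $[t/2,t]$ contains a point $x\notin E$, and concavity gives $B(t)/t\le b(x)/x\le2b(t/2)/t$. For $t=1$ we get $b=B$ on $[0,x]$, since $B$ is linear there.
\end{proof}

For $\Im s\ge0$ and $x\ge0$ define
\[
\gamma(s)=\frac1{\pi i}\int_0^\infty\log\frac{s-t}{s+t}\,|b''(t)|\,dt,\qquad
\theta(x)=\frac1\pi\int_0^\infty\log\Big|\frac{x+t}{x-t}\Big|\,|b''(t)|\,dt,
\]
where the argument is taken in $[0,\pi]$. The function $\gamma$ is continuous, holomorphic for $\Im s>0$, and satisfies
\[
\gamma(-\bar s)=\overline{\gamma(s)},\qquad\gamma(x)=b'(x)+i\theta(x),\quad x\ge0.
\]
Let $s=x+iy$ with $x,y\ge0$. The argument of $(s-t)/(s+t)$ is the angle under which $[-t,t]$ is seen from $s$, and it decreases as $x$ increases. The number $|(s+t)/(s-t)|\ge1$ decreases as $y$ increases. Hence $\Re\gamma$ is nonincreasing in $x$, and
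\begin{equation}\label{eq:gamma}
0\le\Re\gamma(s)\le\varepsilon,\qquad0\le\Im\gamma(s)\le\theta(x).
\end{equation}
From $\int_0^\infty\log|(1+t)/(1-t)|\,dt/t=\pi^2/2$ we get
\begin{equation}\label{eq:theta}
\theta\le\pi\delta/2,\qquad|\gamma|\le1/50,\qquad\int_0^\infty\theta(x)\,\frac{dx}x<\infty.
\end{equation}
Also $\gamma(s)\to0$ as $s\to\infty$. Indeed, the integral over $t\le t_0$ tends to $0$, and the integral over $t>t_0$ is uniformly $O(b'(t_0)^{1/2})$, by the Cauchy--Schwarz inequality and $|b''(t)|\le\delta/t$.

In the first quadrant put $G(s)=\int_0^s\gamma$ and $U=\Re G$. Then $U(x)=b(x)$, $U(iy)=0$, the function $U(x+iy)$ is concave in $x$, and by \eqref{eq:gamma}
\begin{equation}\label{eq:U}
b(x)-\theta(x)y\le U(x+iy)\le b(x).
\end{equation}
Extend $U$ to the right half-plane by $U(\bar s)=U(s)$. It is Lipschitz with constant $1/50$.

We next estimate the Cauchy transforms
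\[
J_N(z)=\int\frac{t^N}{z-t}\,d\sigma(t),\quad N\ge0.
\]
From now on we write $z=e^{-\xi-i\eta}$ with $|\eta|\le\pi$.

\begin{lem}\label{thm:cauchy}
For $x\ge1$, $N=\lceil x\rceil$, $0<\xi\le2$ and $\theta(x)<|\eta|\le\pi$ we have
\[
|J_N(z)|\le\frac{Ce^{-b(x)}}{|\eta|-\theta(x)}.
\]
\end{lem}

\begin{proof}
Let $F(s)=\int t^s\,d\sigma(t)$ for $\Re s>0$. We first show that $|F|\le Ce^{-U}$. For $\tau>0$ put $F_\tau(s)=e^{-\tau s}F(s)$ and $M=\sup|F_\tau|e^U$. This number is finite, since $F$ is bounded and $b(x)=o(x)$. The maximum principle for the bounded function $F_\tau e^G$ in the first quadrant gives
\[
M\le\max\Big(\|\sigma\|,\ \sup_{x>0}|F_\tau(x)|e^{b(x)}\Big).
\]
Let $x\ge52$ and $n=\lfloor x\rfloor$. Cauchy's estimate on discs of radius $50$ shows that $|F_\tau'|\le\frac1{50}e^{51/50}Me^{-b(x)}$ on $[n,x]$. Therefore
\[
|F_\tau(x)|e^{b(x)}\le|\sigma_n|e^{B(n)+1}+M/2.
\]
By \eqref{eq:l2} we obtain $M\le C+M/2$ with $C$ independent of $\tau$, and we let $\tau\to0$.

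By symmetry we may assume $\eta>0$. In the formula
\[
\frac1{1+u}=\frac12\int_{-\infty}^\infty\frac{u^{-1/2+iy}}{\cosh\pi y}\,dy,\quad|\arg u|<\pi,
\]
we put $u=-t/z$, so that $\arg u=\eta-\pi$, and integrate against $t^N\,d\sigma(t)$. This gives
\[
|J_N(z)|\le C\int_{-\infty}^\infty|F(N-\tfrac12+iy)|\,e^{-\eta|y|}\,dy.
\]
By \eqref{eq:U} and the Lipschitz continuity of $U$, the integrand is at most a constant times $e^{-b(x)-(\eta-\theta(x))|y|}$.
\end{proof}

For $z\in\D\setminus[0,1)$ and $N\ge0$ put $\Psi=R_N+P_N$, where
\[
R_N(z)=z^{-N}\ff(z)J_N(z),\quad
P_N(z)=\sum_{n\le k<N}a_n\sigma_kz^{n-k-1}-\sum_{N\le k<n}a_n\sigma_kz^{n-k-1}.
\]
Since $B$ is subadditive, \eqref{eq:l2} gives $\sum_k|a_{k+j}||\sigma_k|\le Ce^{B(j)}$. So the last series converges absolutely and is holomorphic in $\D$. The function $\Psi$ does not depend on $N$, because $R_N-R_{N+1}$ and $P_{N+1}-P_N$ both equal $z^{-N-1}\ff(z)\sigma_N$. Taking $N=0$ we find
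\begin{equation}\label{eq:crude}
|\Psi(z)|\le\frac C{|\Im z|}\sum_{n=0}^\infty e^{B(n)}|z|^n.
\end{equation}
We also find that, for each $r<1$,
\begin{equation}\label{eq:jump}
\Psi(z)-\int_{[0,r)}\frac{d\lambda(t)}{z-t}\quad\text{is holomorphic for $|z|<r$ and real on $(-r,r)$}.
\end{equation}

For $x\ge1$ put
\[
q(x)=\frac1{1+x^2},\qquad\xi(x)=b'(x)+q(x),\qquad r(x)=e^{-\xi(x)}.
\]

\begin{lem}\label{thm:circle}
Let $x\ge1$, $x\notin E$, $N=\lceil x\rceil$ and $h_x(z)=e^{-b(x)}z^{-N}\ff(z)$. For $|\xi-\xi(x)|\le q(x)/2$ we have $|P_N(z)|\le Cx^2$, $|h_x(z)|\le Cx$, and
\begin{equation}\label{eq:R}
|R_N(z)|\le\frac{C|h_x(z)|}{|\eta|-\theta(x)},\quad|\eta|>\theta(x).
\end{equation}
The $L^2$-norm of $h_x$ on the circle $|z|=r(x)$ tends to $0$ as $x\to\infty$ outside $E$.
\end{lem}

\begin{proof}
Write $q=q(x)$. The slopes of $B$ are at least $b'(x)$ to the left of $x$ and at most $b'(x)$ to the right of $x$. Hence
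\[
B(n)-B(k)-\xi(n-k)\le\begin{cases}1,&n\le k<N,\\-q(n-k)/2,&N\le k<n.\end{cases}
\]
By \eqref{eq:l2}, the two sums in $P_N$ are bounded by $CN$ and $C/q$.

Next, the number $\epsilon_n(x)=\exp(B(n)-b(x)-b'(x)(n-x))$ is at most $1$, and
\[
e^{-b(x)}|a_n||z|^{n-N}\le C|a_n|e^{-B(n)}\epsilon_n(x)e^{-qn/2}.
\]
This gives $|h_x|\le Cq^{-1/2}\le Cx$. For every $m$ we have $b(x)-xb'(x)\ge B(m)-mb'(x)$, so the left-hand side tends to $\infty$ as $x\to\infty$ outside $E$. Thus $\epsilon_n(x)\to0$ for fixed $n$, and the last assertion follows by dominated convergence. Inequality \eqref{eq:R} follows from Lemma~\ref{thm:cauchy}.
\end{proof}

Lemma~\ref{thm:circle} says nothing about $R_N$ on the arc $|\eta|\le\theta(x)$. The next lemma fills this gap by using the positivity of $\lambda$. It is the main step of the proof.

\begin{lem}\label{thm:poly}
There is a constant $C_1$ such that $|\Psi(z)|\le x^{C_1}/|\Im z|$ for $x\ge2$ and $|z|\le r(x)$.
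\end{lem}

\begin{proof}
\emph{Step 1: removal of the jump.} We use the exponential representation of Pick functions. By \eqref{eq:jump} and $\lambda\ge0$, the function $i-\Psi$ has positive imaginary part in the upper half of some neighbourhood of $(-1,1)$. Its argument therefore has boundary values $\chi(t)\in[0,\pi]$ for almost all $t\in(-1,1)$. In the upper half of $\D$ put
\[
\Pi(z)=\exp\Big(\frac1\pi\int_{-1}^1\frac{\chi(t)\,dt}{t-z}\Big),\qquad\Phi=\frac{i-\Psi}\Pi.
\]
Near each point of $(-1,1)$, the imaginary part of $\log(i-\Psi)-\log\Pi$ is bounded and has boundary values $0$ almost everywhere. By reflection, $\Phi$ extends holomorphically to $\D$.

Splitting the integral at $t=\Re z$ shows that $\Im z/2\le|\Pi(z)|\le2/\Im z$. Consequently
\begin{equation}\label{eq:PhiPsi}
|\Phi|\le\frac{2(1+|\Psi|)}{|\Im z|},\qquad|\Psi|\le1+\frac{2|\Phi|}{|\Im z|}\qquad\text{in }\D\setminus\R.
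\end{equation}
Consider a circle $|\zeta-\zeta_0|=d\le1$ in the strip $0<\Re\zeta\le2$. The mean of $\log|\sin\Im\zeta|$ over it is at least $\log d-C$. If $M\ge1$ and $|\Psi(z)|\le M/|\Im z|$ for $z=e^{-\zeta}$ with $\zeta$ on this circle, then \eqref{eq:PhiPsi} and the subharmonicity of $\log|\Phi|$ give
\begin{equation}\label{eq:mean}
|\Phi(e^{-\zeta_0})|\le CM/d^2.
\end{equation}

\emph{Step 2: transfer to a half-plane.} For $\Im s\ge0$ put
\[
\zeta(s)=\gamma(s)+\frac1{1-is},\qquad v(s)=\log^+|\Phi(e^{-\zeta(s)})|.
\]
We have $0<\Re\zeta(s)\le\zeta(0)\le1+\varepsilon$, $|\Im\zeta(s)|<1$ and $\zeta(\infty)=0$. On the real line, $\Re\zeta(t)$ is even and strictly decreasing in $|t|$, and $\Im\zeta(t)$ has the sign of $t$. So $\zeta$ is injective on $\R\cup\{\infty\}$. By the argument principle, $\zeta$ is injective on the closed half-plane, and hence so is $e^{-\zeta}$. The function $v$ is continuous there and subharmonic in the interior.

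For $x\ge1$ we have $\zeta(\pm x)=\xi(x)\pm i\eta(x)$, where $\eta(x)=\theta(x)+xq(x)$. Lemma~\ref{thm:circle} and \eqref{eq:mean} with $d=q(x)/2$ show that, for $x\notin E$,
\begin{equation}\label{eq:arc}
\log^+|\Phi(z)|\le C\log(2+x)\quad\text{if }|z|=r(x),\ \eta(x)\le|\eta|\le\pi.
\end{equation}

We claim that $v(s)=o(|s|)$. By symmetry we may take $s=x+iy$ with $x\ge0$. Put $\xi_0=\Re\gamma(s)$. Since $\gamma$ vanishes at infinity, $b(t)-U(t+iy)=\int_0^y\Im\gamma(t+iu)\,du$ is $o(|s|)$, uniformly in $t\ge0$. By concavity,
\[
U(t+iy)-\xi_0t\le U(s)-\xi_0x\le b(x)=o(|s|).
\]
Together with $B(t)\le2b(t/2)$, this gives $\sup_t(B(t)-\xi_0t)=o(|s|)$. Now apply \eqref{eq:crude} and \eqref{eq:mean} with $\zeta_0=\zeta(s)$ and $2d=\Re(1-is)^{-1}\ge(1+|s|)^{-2}$. On that circle the sum in \eqref{eq:crude} is at most $Ce^{o(|s|)}/d$, and the claim follows.

By \eqref{eq:arc}, \eqref{eq:E} and the claim, $v(t)/(1+t^2)$ is integrable on $\R$. Since $v(s)=o(|s|)$, the Phragm\'en--Lindel\"of principle shows that $v$ is majorized by its Poisson integral. Writing $\mathsf P$ for the Poisson kernel, we get
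\begin{equation}\label{eq:poisson}
v(s)\le C\log(2+|s|)+\int_{|t|\in E}\mathsf P(s,t)v(t)\,dt.
\end{equation}

\emph{Step 3: the exceptional set.} For $k\ge1$ the set $E_k=E\cap[0,2^{k+2}]$ has measure at most $10^{-4}2^{k+2}$. By the weak type inequality there is $x_k\in(2^k,2^{k+1})\setminus E$ at which the centred maximal function of $1_{E_k}$ is at most $32\cdot10^{-4}$.

Let $|s|=x_k$, $\Im s>0$. For real $t$ we have $2|s-t|^2\ge(\Im s)^2+(|t|-x_k)^2$, and for $|t|\ge2x_k$ we have $\mathsf P(s,t)\le2x_k/t^2$. We use the first estimate and the maximal function for $|t|<2x_k$, and the second estimate and \eqref{eq:E} for $|t|\ge2x_k$. The result is
\begin{equation}\label{eq:half}
\int_{|t|\in E}\mathsf P(s,t)\Big(1+\frac{4|t|}{x_k}\Big)dt\le2(9\cdot64+10)10^{-4}<\frac12.
\end{equation}

Let $\Gamma_k$ consist of the image of the semicircle $|s|=x_k$ under $e^{-\zeta}$, together with the arc in \eqref{eq:arc} for $x=x_k$. This is a closed curve in $\D$ which winds once around $0$. Let $M_k$ be the maximum of $\log^+|\Phi|$ on $\Gamma_k$. By Step 2, $M_k=o(x_k)$. The connected set
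\[
[0,e^{-\zeta(0)}]\cup\{e^{-\zeta(t)}:-x_k<t<x_k\}
\]
contains $0$ and does not meet $\Gamma_k$, by the properties of $\zeta$ in Step 2. The maximum principle therefore gives $v(t)\le M_k$ for $-x_k\le t\le x_k$.

Fix $k$, and choose $j\ge k$ such that $M_j/x_j$ is maximal. If $i>j$ and $x_{i-1}<|t|\le x_i$, then $v(t)\le M_jx_i/x_j\le4M_j|t|/x_j$. Thus $v(t)\le M_j(1+4|t|/x_j)$ for all real $t$. By \eqref{eq:arc}, \eqref{eq:poisson} and \eqref{eq:half} we get $M_j\le Cj+M_j/2$. Hence
\[
M_k\le x_kM_j/x_j\le4Cj2^{k-j}\le4Ck.
\]

Finally let $x\ge2$. Splitting the integral for $\Re\gamma$ at $t=x$, we see that
\[
\Re\zeta(s)\le b'(x)+2x/|s|<\xi(x),\quad|s|>4x^3.
\]
So $\Gamma_k$ surrounds the disc $|z|\le r(x)$ for some $k\le C\log x$. On this disc $\log|\Phi|\le M_k\le C\log x$, and \eqref{eq:PhiPsi} completes the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{thm:pos}]
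By \eqref{eq:E}, the integral of $1/(x\log x)$ over $[2,\infty)\setminus E$ diverges. In view of \eqref{eq:theta}, there is a sequence of points $x\notin E$ tending to infinity along which $\theta(x)\log x\to0$. All limits in $x$ are taken along this sequence. Put
\[
N=\lceil x\rceil,\quad r=r(x),\quad\vartheta=\theta(x)+1/x,\quad l=\lceil C_1\log_2x\rceil,
\]
so that $r\to1$ and $l\vartheta\to0$. Fix $m\ge1$ and define
\[
\phi(z)=\big(1-(z/r)^m\big)\Big(\frac{r-z}{r-z+4\vartheta r}\Big)^l.
\]
This function is holomorphic in a neighbourhood of the disc $|z|\le r$, bounded by $2$ on that disc, and nonnegative on $[0,r]$. As $x\to\infty$ it tends to $1-z^m$ locally uniformly in $\D$. On the circle $|z|=r$ we have $|\phi|\le m|\eta|$, and $|\phi|\le m|\eta|2^{-l}$ if $|\eta|\le2\vartheta$.

For $|z|=r$ and $t\ge0$ we have $|z-r|\le2|z-t|$, so $\phi(z)/(z-t)$ is bounded. By \eqref{eq:jump}, applied with a radius larger than $r$, and by Fubini's theorem,
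\begin{equation}\label{eq:contour}
\frac1{2\pi i}\int_{|z|=r}\phi\,(R_N+P_N)\,dz=\int_{[0,r)}\phi\,d\lambda\ge0.
\end{equation}

The contribution of $R_N$ tends to $0$. Indeed, for $|\eta|\ge2\vartheta$ we have $|\phi R_N|\le Cm|h_x|$ by \eqref{eq:R}, and the $L^2$-norm of $h_x$ tends to $0$. For $|\eta|\le2\vartheta$, Lemmas~\ref{thm:circle} and~\ref{thm:poly} give $|R_N|\le Cx^{C_1}/|\eta|$, where we may assume $C_1\ge2$. So $|\phi R_N|\le Cm$ on this arc, whose length tends to $0$.

The contribution of $P_N$ equals $\sum_{k<N}c_k\sigma_k$, where $c_k$ are the Taylor coefficients of $\phi\ff$. Give the polynomials modulo $z^N$ the Hilbert norm in which the $z^k$ are orthogonal and $\|z^k\|=e^{-B(k)-q(x)k}$. The slopes of $B$ on $[0,N-1]$ are at least $b'(x)$, so multiplication by $z$ has norm at most $r$ in this space. By von Neumann's inequality, multiplication by $\phi$ has norm at most $2$. Since $q(x)N\le1$, it follows that
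\[
\sum_{k<N}|c_k|^2e^{-2B(k)}\le C.
\]
For fixed $k$ we have $c_k\to a_k-a_{k-m}$, where $a_n=0$ for $n<0$. The truncated sequences $(c_ke^{-B(k)})_{k<N}$ therefore converge weakly in $\ell^2$. By \eqref{eq:l2}, the limit of \eqref{eq:contour} is
\[
\sum_{n=0}^\infty a_n\sigma_n-\sum_{n=0}^\infty a_n\sigma_{n+m}\ge0.
\]
As $m\to\infty$ the second sum tends to $0$, by \eqref{eq:l2} and the monotonicity of $B$. Hence $\Lambda(f)\ge0$.
\end{proof}

\section{Weights for which self-adjointness fails}

Both constructions in this section use the following test, which is valid for an arbitrary weight.

\begin{lem}\label{thm:test}
Let $\nu$ be a real measure on $I$ with finite absolute moments such that $y=(w_nm_n(\nu))\in\ell^2$. Define $\Lambda(Ah)=(h,y)$, and let $f\in\X$ be real.

{\rm (i)} If $f\in L^2(|\nu|)$ and $\int f\,d\nu\ne\Lambda(f)$, then {\rm (C)} fails.

{\rm (ii)} Suppose that $\nu=f\mu$, where $\mu$ is positive and $\int|x|^k\kappa\,d\mu<\infty$ for all $k\ge0$. If $\int f^2\,d\mu>\Lambda(f)$, then {\rm (S)} fails.
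\end{lem}

\begin{proof}
In both cases $\nu$ has infinite support, since otherwise $\Lambda$ would be integration against $\nu$ on all of $\X$.

(i) For $\mu=|\nu|$, the functional $h\mapsto\int Ah\,d\nu-(h,y)$ is continuous on $V_\mu$ and vanishes on $\F$, but it is not zero.

(ii) The condition on $\mu$ implies that $\F_\mu=\F$, and that $g=A^{-1}f$ satisfies $(g,\Hm_\mu e_k)=y_k$ for all $k$. So the adjoint of $(\Hm_\mu,\F)$ maps $g$ to $y$. If (S) held, there would be $g^{(n)}\in\F$ with $g^{(n)}\to g$ and $\Hm_\mu g^{(n)}\to y$. Fatou's lemma would then give $\int f^2\,d\mu\le(y,g)=\Lambda(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\rho=0$]
Here $I=\R$, and the unit vectors $u_x=\kappa(x)^{-1}(w_nx^n)_{n\ge0}$ tend weakly to $0$ as $x\to\infty$. Choose $x_1=1$ and $x_{j+1}\ge4x_j$ such that $\sum_{i\ne j}|(u_{x_i},u_{x_j})|^2<1$. The Gram matrix of the $u_{x_j}$ is then boundedly invertible. So for each real $c\in\ell^2$ there is a real $f\in\X$ with $f(x_j)=c_j\kappa(x_j)$ for all $j$.

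We use the classical construction of a measure with vanishing moments. Put
\[
F(z)=\prod_{j\ge1}(1-z/x_j),\qquad\nu=\sum_{j\ge1}\frac{\delta_{x_j}}{F'(x_j)}.
\]
Both $x_j|F'(x_j)|$ and $\min_{|z|=2x_j}|F(z)|$ are at least a constant times $\prod_{i<j}(x_j/x_i-1)$, which grows faster than any power of $x_j$. Hence $\nu$ has finite absolute moments, and all its moments vanish by the residue theorem. Thus $\Lambda=0$.

The choice $c=(1,0,0,\ldots)$ satisfies Lemma~\ref{thm:test}(i). For $c_j=j^{-1}\operatorname{sign}F'(x_j)$, the measure $\mu=\nu/f$ is positive and
\[
\int|x|^k\kappa\,d\mu=\sum_{j\ge1}\frac{jx_j^k}{|F'(x_j)|}<\infty.
\]
So Lemma~\ref{thm:test}(ii) applies.
\end{proof}

In the second construction $\nu$ is carried by finite clusters tending to $1$. Each cluster nearly cancels the high moments of the preceding one, and this leaves room for the weight to increase.

\begin{proof}[Proof of Theorem~\ref{thm:mono}(ii)]
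Choose integers $L\ge20$ and $K$ with
\[
12L\log(4eK)\le K/8,\qquad K\le(KL)^\alpha.
\]
Since $\alpha>1/2$, we can take $K=\lceil L^{1+\epsilon}\rceil$ with $\epsilon$ small and $L$ large. Put
\[
S_j=K^j,\quad\tau_j=L^{-j},\quad N_j=(KL)^j,\quad N_j'=N_j+jS_j,\quad d_j=12LS_{j-2}.
\]
The clusters are indexed by $j\ge J$, where $J$ is sufficiently large in terms of $K$ and $L$.

\emph{The clusters.} Let $\beta_j(z)=(z-e^{-\tau_j})/(1-e^{-\tau_j}z)$, and let $Z_j$ be the preimage under $\beta_j$ of $\{k/(Kd_j):1\le k\le d_j\}$. We have
\[
\beta_j(e^{-\tau})=\frac{\sinh((\tau_j-\tau)/2)}{\sinh((\tau_j+\tau)/2)}.
\]
It follows that each $x=e^{-\tau}\in Z_j$ satisfies $(1-3/K)\tau_j\le\tau\le\tau_j$ and $|\beta_{j+1}(x)|\le1-1/L$. In particular, for $x\in Z_j$,
\begin{equation}\label{eq:size}
e^{-S_j}\le x^{N_j}\le e^{-S_j+3S_{j-1}},\qquad x^{N_i}\le e^{-10S_i}\quad(i>j).
\end{equation}

For $t\in Z_j$ let $\ell_t$ be the polynomial in $\beta_j$ of degree less than $d_j$ which equals $1$ at $t$ and $0$ on $Z_j\setminus\{t\}$. On the closed unit disc,
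\begin{equation}\label{eq:leb}
\sum_{t\in Z_j}|\ell_t|\le\sum_{k=1}^{d_j}\frac{(2Kd_j)^{d_j-1}}{(k-1)!(d_j-k)!}\le(4eK)^{d_j}\le e^{S_{j-1}/8}.
\end{equation}
Hermite's remainder formula on the circle $|\beta_{j+1}|=1$ gives, for $x\in Z_j$ and $n\ge0$,
\begin{equation}\label{eq:hermite}
\Big|x^n-\sum_{t\in Z_{j+1}}t^n\ell_t(x)\Big|\le L\Big(\frac{1-1/L+1/K}{1-1/K}\Big)^{d_{j+1}}\le Le^{-6S_{j-1}}.
\end{equation}

\emph{The measure.} Let $\nu_J$ be a unit mass at a point of $Z_J$, and define $\nu_{j+1}$ on $Z_{j+1}$ by
\[
\nu_{j+1}(\{t\})=-t^{-N_j}\int x^{N_j}\ell_t(x)\,d\nu_j(x).
\]
Since $t^{-N_j}\le e^{S_j/L}$, \eqref{eq:size} and \eqref{eq:leb} show that $\|\nu_{j+1}\|\le e^{-S_j/2}\|\nu_j\|$. So $\nu=\sum\nu_j$ satisfies $\|\nu\|\le2$ and $\int d\nu\ge3/4$.

Let $n\ge N_j$. By \eqref{eq:size} and \eqref{eq:hermite}, the $n$th moment of $\nu_j+\nu_{j+1}$ has modulus at most $Le^{-S_j-3S_{j-1}}$. The earlier clusters contribute at most $2e^{-10S_j}$ to $m_n(\nu)$, and the later ones at most $2e^{-S_{j+1}/2}$. Thus
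\begin{equation}\label{eq:small}
|m_n(\nu)|\le(L+4)e^{-S_j-3S_{j-1}},\quad n\ge N_j.
\end{equation}

\emph{The weight.} Put $W_j=\exp(S_j+\frac94S_{j-1})$. Let $w_n=1$ for $n\le N_J$, let $w_n=W_j$ for $N_j'\le n\le N_{j+1}$, and interpolate $\log w_n$ linearly on each $[N_j,N_j']$. Then $w$ is nondecreasing. For $N_j\le n<N_{j+1}$ we have
\[
\log w_n\le2S_j\le2n^\alpha,\qquad\log(w_{n+1}/w_n)\le2/j.
\]
So $w$ has the growth properties stated in the theorem. By \eqref{eq:small}, the sequence $y_n=w_nm_n(\nu)$ satisfies
\[
\sum_{n\ge N_J}y_n^2\le(L+4)^2\sum_{j\ge J}N_{j+1}e^{-3S_{j-1}/2}\le1.
\]

\emph{The functions.} Given $c:\bigcup Z_j\to[-1,1]$, put
\[
\omega_j(z)=e^{S_j+2S_{j-1}}z^{N_j'},\qquad f_j=\omega_j\sum_{t\in Z_j}c(t)\ell_t,\qquad f=\sum_{j\ge J}f_j.
\]
By \eqref{eq:leb} we have $|f_j(z)|\le e^{-S_{j-1}/8}W_j|z|^{N_j'}$ in $\D$. Since $w_n\ge W_j$ for $n\ge N_j'$, the norm of $f_j$ in $\X$ is at most $e^{-S_{j-1}/8}$. Hence $f\in\X$ and $|\Lambda(f)|\le1/4$.

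Let $x\in Z_j$. Then $f_j(x)=c(x)\omega_j(x)$. As $J$ is large, $x^{jS_j}\ge e^{-S_{j-1}/20}$, and \eqref{eq:size} gives
\begin{equation}\label{eq:dom}
\omega_j(x)\ge e^{3S_{j-1}/2},\qquad1+\sum_{i<j}W_i\le\frac{\omega_j(x)}4,\qquad\sum_{i>j}W_ix^{N_i}\le\frac18.
\end{equation}
Moreover $W_jx^{N_j}\le e^{3S_{j-1}/10}\omega_j(x)$ and $(1-x)^{-1}\le4L^j$, so
\begin{equation}\label{eq:kappa}
\kappa(x)\le\frac1{1-x}\Big(1+\sum_{i\ge J}W_ix^{N_i}\Big)\le e^{S_{j-1}/3}\omega_j(x).
\end{equation}

To disprove (C), choose $c$ recursively so that $1+\sum_{i\le j}f_i=0$ on $Z_j$. By \eqref{eq:dom} this is possible with $|c|\le1$, and then $|1+f|\le1/8$ on all the clusters. Thus $|\int(1+f)\,d\nu|\le1/4$, whereas $\Lambda(1+f)\ge1/2$. Lemma~\ref{thm:test}(i) applies to $1+f$.

To disprove (S), let $c(x)=\pm1$ be the sign of $\nu(\{x\})$, with either choice where the mass is zero. By \eqref{eq:dom} we have $cf\ge\omega_j/2>1$ on $Z_j$, so $\mu=\nu/f$ is positive. By \eqref{eq:kappa},
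\[
\int\kappa\,d\mu\le2\sum_{j\ge J}e^{S_{j-1}/3}\|\nu_j\|<\infty.
\]
Finally $\int f^2\,d\mu\ge\int f\,d\nu_J>1>\Lambda(f)$, and Lemma~\ref{thm:test}(ii) applies.
\end{proof}

\end{document}
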